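\documentclass[DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools, booktabs, enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remarkIntro}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\opP}{\mathcal{P}}
\newcommand{\opQ}{\mathcal{Q}}
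\newcommand{\opH}{\mathcal{H}}
\newcommand{\opB}{\mathcal{B}}
\newcommand{\opM}{\mathcal{M}}
\newcommand{\opT}{\mathcal{T}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SCv}{\mathcal{SC}^{\mathrm{vor}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}

\title{The formal truncations of Voronov's Swiss-Cheese operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Idrissi and Vieira showed that Voronov's Swiss-Cheese operad of dimension $n+1$ has an obstruction to formality with $2$ closed and $2^n$ open inputs.
  They asked whether this arity can be lowered and whether some truncation is formal.
  We find an obstruction in arity $(2,2)$ for every $n \geq 1$.
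  It is nonzero over every nonzero commutative ring and does not use the symmetric group actions.
  We then determine all the formal arity truncations, in every dimension and over every field.
  In characteristic zero, the only minimal non-formal arity is $(2,2)$ if $n \geq 2$.
  If $n = 1$, there is exactly one more, namely $(4,1)$.
\end{abstract}

\tableofcontents

\addsec{Introduction}

The Swiss-Cheese operad $\SCv_{n+1}$ of Voronov~\cite{Vor} describes how an algebra over the little cubes operad $\Cu_{n+1}$ acts on an algebra over $\Cu_n$.
An operation of arity $(k,l)$ is a configuration of $k$ closed cubes and $l$ open cubes in an $(n+1)$-cube, the open ones resting on the bottom face.
Its output is open if $l \geq 1$ and closed if $l = 0$.
Kontsevich~\cite{Kon} considered a larger operad $\SC_{n+1}$, in which an operation without open inputs may also have an open output.

A topological operad is formal if its operad of chains is connected to its homology by quasi-isomorphisms.
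The little cubes operads are formal in characteristic zero~\cite{Kon,Tam,LamVol,FW}.
In characteristic $p$ and in dimension at least $2$, they are formal up to arity $p-1$ and no further, by work of Cirici--Horel~\cite{CH} and Boavida de Brito--Horel~\cite{BH}.

Livernet~\cite{Liv} discovered that $\SC_{n+1}$ is not formal.
Willwacher~\cite{Wil} gave a second proof, based on the theorem of Turchin--Willwacher~\cite{TW} that the inclusion $\Cu_n \to \Cu_{n+1}$ is not formal.
Both arguments take place in components that $\SCv_{n+1}$ does not have.
Voronov's operad was treated by Vieira~\cite{Vie} for $n=1$ and by Idrissi--Vieira~\cite{IV} for all $n \geq 1$.
Over a field of characteristic different from $2$, they found an obstruction in arity $(2,2^n)$.
The introduction of~\cite{IV} asks whether there is an obstruction of lower arity, and whether some arity truncation is formal.

Our first result removes the dependence on $n$ from the arity.

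\begin{theoremIntro}\label{thmA}
  Let $n \geq 1$ and let $R$ be a nonzero commutative ring.
  The truncation of $\SCv_{n+1}$ to operations with at most two closed and at most two open inputs is not formal over $R$, even as a non-symmetric operad.
  The truncation to operations with at most three inputs in total is formal over $R$ as a non-symmetric operad.
\end{theoremIntro}

Our second result answers the question about truncations completely.
Call $D \subseteq \N^2$ a \emph{lower set} if it contains $(1,0)$ and $(0,1)$ and is stable under decreasing either coordinate.
The truncation $\SCv_{n+1}|_D$ retains the operations whose arity belongs to $D$.

\begin{theoremIntro}\label{thmB}
  Let $n \geq 1$, let $\K$ be a field of characteristic $p \geq 0$, and let $D$ be a lower set, finite or not.
  The symmetric operad $\SCv_{n+1}|_D$ is formal over $\K$ if and only if all of the following hold:
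  \begin{enumerate}[label=\textup{(\roman*)}, nosep]
    \item $(2,2) \notin D$;
    \item if $n = 1$, then $(4,1) \notin D$;
    \item if $p > 0$, then $(p,0) \notin D$;
    \item if $p > 0$ and $n \geq 2$, then $(0,p) \notin D$.
  \end{enumerate}
\end{theoremIntro}

For instance, if $p=0$ and $n \geq 2$, then the operations with at most one closed input or at most one open input form a formal truncation, and no larger truncation is formal.

\begin{remarkIntro}
  Some parts of these statements were known.
  The necessity of (iii) and (iv) only concerns the little cubes operads, and is~\cite[Remark~6.9]{CH}.
  The necessity of (i) for $n=1$ and $p \neq 2$ is the result of~\cite{Vie,IV}.
  Without symmetric group actions, Salvatore~\cite{Sal} proved that $\Cu_2$ is not formal in characteristic $2$, and Moriya~\cite{Mor} proved that $\Cu_1 \to \Cu_2$ is not formal in characteristic $3$.
\end{remarkIntro}

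\begin{remarkIntro}
  If $p = 0$ and $n \geq 2$, the two theorems show that the classification is the same for non-symmetric operads.
  We do not classify the formal non-symmetric truncations in the other cases.
\end{remarkIntro}

\paragraph{Proof strategy}

Theorem~\ref{thmA} is proved with an operadic Massey product, a method due to Livernet~\cite{Liv}.
As in her proof, we use the bracket $[x,y]$ of degree $n-1$ on the open color.
We let one closed variable $a$ act on the left and another one $a'$ act on the right.
The five operations
\[
  [ax, ya'], \qquad a[x, ya'], \qquad a([x,y]a'), \qquad (a[x,y])a', \qquad [ax,y]a'
\]
are the vertices of a pentagon of homotopies, which defines an $n$-cycle in arity $(2,2)$.
Four of the homotopies are obtained by letting the basic paths of~\cite[Section~2]{IV} vary in a family over $\Sph^{n-1}$.
Since the bracket already supplies $n-1$ parameters, two open inputs suffice.
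The cycle is detected by the direction from $a'$ to $a$ (Section~\ref{sec 22}).

Theorem~\ref{thmB} then requires a study of the operations with one open input.
In Section~\ref{sec one open}, we show that they are determined by the inclusion $\Cu_1 \to \Cu_{n+1}$ that stacks cubes vertically.
This is analogous to Willwacher's use of $\Cu_n \to \Cu_{n+1}$ in~\cite{Wil}.
The vertical inclusion has codimension $n$, so in view of~\cite{TW} one expects the case $n = 1$ to be exceptional.
We treat this case in Section~\ref{sec 41} by a computation with braids on at most four strands.
The obstruction is a counterpart of the one found over $\R$ in~\cite{TW} with configuration space integrals, and our computation is valid whenever $6$ is invertible.
In Section~\ref{sec formal}, we prove that nothing else obstructs formality.
The formality theorems for little cubes are only used in that last section.

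\section{Background, conventions, and notation}
\label{sec background}

The material in this section is standard.
The letter $R$ denotes a nonzero commutative ring and $\K$ denotes a field.
Coefficients are taken in $R$ in Sections~\ref{sec background} and~\ref{sec 22}, unless stated otherwise, and in $\K$ afterwards.
Chain complexes are nonnegatively graded.
We write $C_*$ for the normalized simplicial chains of a space or of a simplicial set, and $\times$ for the shuffle product, which makes $C_*$ preserve operads.

\subsection{Relative operads and their truncations}

We refer to~\cite{LodVal,Fre} for operads.
Our operads have no operations without inputs.

\begin{convention}
  A \emph{relative operad} is an operad with two colors, $\cc$ (closed) and $\oo$ (open), in which the output of an operation is open exactly when some input is open.
  We write $\opP(w)$ for the component whose inputs are colored by the word $w$.
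  Its \emph{arity} is $(k,l)$ if $w$ has $k$ closed and $l$ open letters, and we put $\opP(k,l) \coloneqq \opP(\cc^k \oo^l)$.
  In particular, $\opP(k,0)$ has a \emph{closed} output.
  The symbol $\circ_i$ denotes composition at the $i$th input, counting both colors.
  The underlying \emph{non-symmetric} operad consists of all the $\opP(w)$, the units, and the maps $\circ_i$.
\end{convention}

The arity of a composite is at least that of each factor, in both coordinates.
If $\opP$ is a relative dg-operad and $D$ is a lower set, then the components with arity outside $D$ thus form an ideal.
We write $\opP|_D$ for the quotient.

\begin{definition}
  A dg-operad $\opP$ is \emph{formal} if a zigzag of quasi-isomorphisms of dg-operads connects it to $H_*\opP$.
  We say that $\SCv_{n+1}|_D$ is formal if $C_*(\SCv_{n+1})|_D$ is.
  Non-symmetric formality is defined in the same way.
\end{definition}

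A zigzag can be truncated, so formality passes from $D$ to smaller lower sets.
Allowing arbitrary two-colored operads in the zigzag would change nothing, as the extra components can be discarded.

\begin{lemma}\label{lem span}
  Two quasi-isomorphic dg-operads, symmetric or not, are connected by a span $\opP \xleftarrow{\phi} \opQ \xrightarrow{\psi} \opP'$ of surjective quasi-isomorphisms.
  If $\opP' = H_*\opP$, then we may assume that $\psi(z) = [\phi(z)]$ for every cycle $z$.
\end{lemma}

\begin{proof}
  Let $f : \opP \to \opP'$ be a quasi-isomorphism.
  Form $\opQ$ by freely adjoining to $\opP$ a pair of generators $e_x$, $de_x$ for each homogeneous operation $x \in \opP'$ of positive degree.
  As a complex, $\opQ$ is the direct sum of $\opP$ and of tensor products indexed by trees.
  No coinvariants occur, because a tree with labeled leaves and no nullary vertices has no automorphisms.
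  Each of these tensor products has a contractible factor $Re_x \oplus R\,de_x$, so $\opP \to \opQ$ is a quasi-isomorphism.
  Define $\phi$ and $\psi$ by extending $\id$ and $f$ with $\phi(e_x) = 0$ and $\psi(e_x) = x$.
  They are quasi-isomorphisms that are surjective in positive degrees, hence also in degree zero.

  For a longer zigzag, compose these spans by fiber products.
  For the last assertion, compose $\psi$ with the automorphism $\phi_* \psi_*^{-1}$ of $H_*\opP$.
\end{proof}

We call a span as in the last assertion a \emph{formality span}.

\begin{lemma}\label{lem lift}
  Let $\phi : X \to Y$ be a surjective quasi-isomorphism of complexes.
  If $z \in X$ is a cycle and $y \in Y$ satisfies $dy = \phi(z)$, then there is $x \in X$ with $\phi(x) = y$ and $dx = z$.
\end{lemma}

\begin{proof}
  Choose a preimage $x'$ of $y$.
  The cycle $dx' - z$ lies in the acyclic complex $\ker \phi$, so it equals $dx''$ with $x'' \in \ker\phi$.
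  Take $x = x' - x''$.
\end{proof}

\subsection{The little cubes and Swiss-Cheese operads}

Our standard $(n+1)$-cube is $[0,1] \times [-1,1]^n$, and we call the first coordinate the height.
A point of $\SCv_{n+1}(w)$ is a family of axis-parallel boxes in this cube, with nonempty and pairwise disjoint interiors, indexed by the letters of $w$.
The boxes indexed by open letters must be of the form $[0,r] \times B$.
Composition is induced by that of $\Cu_{n+1}$, and $\SCv_{n+1}(k,0) = \Cu_{n+1}(k)$.

Taking the centers of the closed boxes and of the bottom faces of the open boxes defines an equivariant map which is a homotopy equivalence~\cite{Vor}:
\begin{equation}\label{eq conf}
  \SCv_{n+1}(k,l) \xrightarrow{\;\sim\;} \Conf_k(\R^{n+1}) \times \Conf_l(\R^n).
\end{equation}
For $n \geq 1$, the integral cohomology of $\Conf_k(\R^{n+1})$ is free and vanishes above degree $n(k-1)$.
As a ring, it is generated by classes $\omega_{ij}$ of degree $n$, each pulled back along the map that keeps only the points $i$ and $j$~\cite{Arn,Coh}.

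\begin{definition}\label{def action}
  The left action $\lambda \in \SCv_{n+1}(\cc\oo)$ has closed box $[1/2,1] \times [-1,1]^n$ and open box $[0,1/2] \times [-1,1]^n$.
  The right action $\rho \in \SCv_{n+1}(\oo\cc)$ consists of the same two boxes, listed in the other order.
\end{definition}

By~\eqref{eq conf}, the map $\lambda \circ_1 - : \Cu_{n+1}(k) \to \SCv_{n+1}(k,1)$ is a homotopy equivalence for all $k \geq 1$.

\subsection{Formality of the little cubes operads}

For a dg-operad $\opP$, let $\opP_{\leq N}$ be its quotient by the elements of degree greater than $N$ and the boundaries of degree $N$.
Its homology agrees with that of $\opP$ up to degree $N$ and vanishes above.
We put $\opP_{\leq \infty} = \opP$.

\begin{theorem}[{\cite{Kon,Tam,LamVol,FW}, \cite[Theorem~6.7]{CH}, \cite[Theorem~A]{BH}}]\label{thm cubes}
  Let $n \geq 1$ and let $\K$ have characteristic $p$.
  Put $N = \infty$ if $p=0$ and $N = n(p-2)$ otherwise.
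  Then $C_*(\Cu_{n+1};\K)_{\leq N}$ is formal.
\end{theorem}

For $p>0$, the statement in~\cite{BH} is that $C_*(\Cu_{n+1};\mathbb{F}_p)$ is connected to its homology by operad maps that induce isomorphisms on homology up to degree $N$.
The form above follows by applying $(-)_{\leq N}$ and extending scalars.
Note that $C_*\Cu_{n+1} \to (C_*\Cu_{n+1})_{\leq N}$ is then a quasi-isomorphism in arities $k \leq p-1$, since $n(k-1) \leq N$.

\section{Non-formality in arity \texorpdfstring{$(2,2)$}{(2,2)}}
\label{sec 22}

In this section, we fix $n \geq 1$ and prove Theorem~\ref{thmA}.

\subsection{Definition of the basic chains}

Choose a cycle $e \in C_{n-1}(\Sph^{n-1})$ that generates the reduced homology.
For $n = 1$, it is the difference of the two points of $\Sph^0$.
The image of $e$ in the normalized chains of a point is zero.
By naturality of the shuffle product, for every chain $x$ in a space $X$,
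\begin{equation}\label{eq vanish}
  f_*(x \times e) = 0 \quad \text{if $f : X \times \Sph^{n-1} \to Y$ factors through the projection to $X$.}
\end{equation}

For $\theta \in \Sph^{n-1}$, let $B_\theta \subseteq [-1,1]^n$ be the cube with center $\theta/2$ and side $1/\sqrt{n}$.
Some coordinate of $\theta$ has absolute value at least $1/\sqrt n$, so $B_\theta$ and $B_{-\theta}$ have disjoint interiors.
For $s \in [0,1]$, let $B^s_\theta$ be the box that interpolates linearly between $B_\theta^0 = [-1,1]^n$ and $B_\theta^1 = B_\theta$.
Its center is $s\theta/2$.

\begin{definition}\label{def basic}
  For $t \in [0,1]$, put $s = \min(2t,1)$ and $r = \max(t,1/2)$.
  Define
  \begin{align*}
    b(\theta) & \coloneqq \bigl( [0,1] \times B_\theta,\; [0,1] \times B_{-\theta} \bigr) \in \SCv_{n+1}(\oo\oo), \\
    U(t,\theta) & \coloneqq \bigl( [\tfrac12,1] \times B^s_\theta,\; [0,\tfrac12] \times B_\theta,\; [0,r] \times B_{-\theta} \bigr) \in \SCv_{n+1}(\cc\oo\oo), \\
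    V(t,\theta) & \coloneqq \bigl( [0,r] \times B_{\theta},\; [0,\tfrac12] \times B_{-\theta},\; [\tfrac12,1] \times B^s_{-\theta} \bigr) \in \SCv_{n+1}(\oo\oo\cc).
  \end{align*}
  With $I$ the fundamental $1$-simplex of $[0,1]$, let
  \[
    \beta \coloneqq b_*(e), \qquad u \coloneqq U_*(I \times e), \qquad v \coloneqq V_*(I \times e).
  \]
  Finally, let $h$ be any path from $\rho \circ_1 \lambda$ to $\lambda \circ_2 \rho$ in the connected space $\SCv_{n+1}(\cc\oo\cc) \simeq \Sph^n$.
\end{definition}

The boxes in $U$ and $V$ have disjoint interiors because $r > 1/2$ implies $s = 1$.
In words, the closed box first shrinks until it sits above one open box, and then the other open box grows to full height.
The chain $\beta$ is a cycle of degree $n-1$, and the chains $u$ and $v$ have degree $n$.
Evaluating at $t=0$ and $t=1$ gives
\begin{equation}\label{eq system}
  du = \beta \circ_1 \lambda - \lambda \circ_2 \beta, \qquad
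  dv = \beta \circ_2 \rho - \rho \circ_1 \beta, \qquad
  dh = \lambda \circ_2 \rho - \rho \circ_1 \lambda.
\end{equation}

\begin{lemma}\label{lem eta}
  In a non-symmetric relative dg-operad, let $\lambda, \rho, \beta$ be cycles and let $u,v,h$ be chains, with the same colors and degrees as above, that satisfy~\eqref{eq system}.
  Then the following element, with inputs $\cc\oo\oo\cc$, is an $n$-cycle:
  \begin{equation}\label{eq eta}
    \eta \coloneqq \lambda \circ_2 v + u \circ_3 \rho - v \circ_1 \lambda - \rho \circ_1 u + h \circ_2 \beta.
  \end{equation}
\end{lemma}

\begin{proof}
  Call the inputs $a, x, y, a'$, write $\beta$ as a bracket, and write $\lambda$ and $\rho$ as juxtaposition.
  No Koszul signs arise, since $\lambda$ and $\rho$ have degree zero.
  The associativity of operadic composition gives
  \begin{align*}
    d(\lambda \circ_2 v) & = a[x,ya'] - a([x,y]a'), &
    d(u \circ_3 \rho) & = [ax,ya'] - a[x,ya'], \\
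    d(v \circ_1 \lambda) & = [ax,ya'] - [ax,y]a', &
    d(\rho \circ_1 u) & = [ax,y]a' - (a[x,y])a', \\
    d(h \circ_2 \beta) & = a([x,y]a') - (a[x,y])a'.
  \end{align*}
  With the signs of~\eqref{eq eta}, these terms cancel in pairs.
\end{proof}

Let $g : \SCv_{n+1}(\cc\oo\oo\cc) \to \R^{n+1} \setminus \{0\}$ be the center of the first closed box minus the center of the second one.

\begin{lemma}\label{lem degree}
  For the chains of Definitions~\ref{def action} and~\ref{def basic}, the following hold.
  \begin{enumerate}[label=\textup{(\alph*)}, nosep]
    \item We have $g_*(x \circ_2 \beta) = 0$ for every chain $x \in C_*\SCv_{n+1}(\cc\oo\cc)$.
    \item The class $g_*[\eta]$ generates $H_n(\R^{n+1} \setminus \{0\}) \cong R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Inserting $b(\theta)$ in the open box of a configuration does not move the closed boxes.
  Hence (a) follows from~\eqref{eq vanish}.

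  By (a), the last term of $\eta$ does not contribute to $g_*\eta$.
  For the other four, Definition~\ref{def basic} gives
  \begin{align*}
    g\bigl(\lambda \circ_2 V(t,\theta)\bigr) & = \bigl( \tfrac38,\; \tfrac{s}{2}\theta \bigr), &
    g\bigl(U(t,\theta) \circ_3 \rho\bigr) & = \bigl( \tfrac34(1-r),\; \tfrac{1+s}{2}\theta \bigr), \\
    g\bigl(\rho \circ_1 U(t,\theta)\bigr) & = \bigl( -\tfrac38,\; \tfrac{s}{2}\theta \bigr), &
    g\bigl(V(t,\theta) \circ_1 \lambda\bigr) & = \bigl( -\tfrac34(1-r),\; \tfrac{1+s}{2}\theta \bigr).
  \end{align*}
  Let $\Pi = (\R \times [0,\infty)) \setminus \{0\}$ and $\Pi_0 = (\R \setminus \{0\}) \times \{0\}$.
  Define $\Phi : \Pi \times \Sph^{n-1} \to \R^{n+1} \setminus \{0\}$ by $\Phi((y,z),\theta) = (y, z\theta)$.
  The four formulas show that $g_*\eta = \Phi_*(\gamma \times e)$, where $\gamma$ is a signed sum of four paths in $\Pi$.
  Taken in the order and with the orientations prescribed by~\eqref{eq eta}, these paths run through
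  \[
    (\tfrac38, 0) \longrightarrow (\tfrac38, \tfrac12) \longrightarrow (0,1) \longrightarrow (-\tfrac38, \tfrac12) \longrightarrow (-\tfrac38, 0).
  \]
  By~\eqref{eq vanish}, the chain map $\Phi_*(- \times e)$ vanishes on $C_*\Pi_0$.
  It thus induces a map $H_1(\Pi,\Pi_0) \to H_n(\R^{n+1} \setminus \{0\})$.
  As $\Pi$ is contractible, $\gamma$ has the same class in $H_1(\Pi,\Pi_0)$ as the unit half-circle from $(1,0)$ to $(-1,0)$.
  Over this half-circle, $\Phi$ is the quotient map that presents $\Sph^n$ as the unreduced suspension of $\Sph^{n-1}$.
  Therefore $g_*[\eta]$ is the suspension of $[e]$, which is a generator.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{theorem}\label{thm 22}
  If a lower set $D$ contains $(2,2)$, then $\SCv_{n+1}|_D$ is not formal over $R$ as a non-symmetric operad.
\end{theorem}

\begin{proof}
  Suppose that $C_*(\SCv_{n+1})|_D \xleftarrow{\phi} \opQ \xrightarrow{\psi} H_*(\SCv_{n+1})|_D$ is a formality span of non-symmetric operads.
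  By Lemma~\ref{lem lift}, we can lift $\lambda, \rho, \beta$ along $\phi$ to cycles $\tilde\lambda, \tilde\rho, \tilde\beta$, and then lift $u,v,h$ to chains $\tilde u, \tilde v, \tilde h$ that satisfy~\eqref{eq system} in $\opQ$.
  Lemma~\ref{lem eta} yields a cycle $\tilde\eta$ with $\phi(\tilde\eta) = \eta$.
  Hence $\psi(\tilde\eta) = [\eta]$, and likewise $\psi(\tilde\beta) = [\beta]$.

  The spaces of arity $(1,2)$ are homotopy equivalent to $\Sph^{n-1}$, so they have no homology in degree $n$.
  It follows that $\psi(\tilde u) = 0$ and $\psi(\tilde v) = 0$.
  Applying $\psi$ to~\eqref{eq eta}, we obtain
  \[
    [\eta] = \psi(\tilde h) \circ_2 [\beta].
  \]
  By Lemma~\ref{lem degree}, the map $g_*$ sends the left-hand side to a generator of $R$ and the right-hand side to zero.
  This is impossible, as $R \neq 0$.
\end{proof}

\begin{proposition}\label{prop three}
  For $D = \{(k,l) \mid k+l \leq 3\}$, the non-symmetric operad $\SCv_{n+1}|_D$ is formal over $R$.
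\end{proposition}

\begin{proof}
  Let $\opP = C_*(\SCv_{n+1})|_D$.
  The integral homology of each component is free.
  We can therefore choose chain maps $i : H_*\opP(w) \to \opP(w)$ and $q : \opP(w) \to H_*\opP(w)$ that induce the identity on homology, first over $\Z$ and then over $R$.
  Let $\opQ(w)$ be $R \cdot \id$ if $w$ has length $1$, $H_*\opP(w)$ if it has length $2$, and $\opP(w)$ otherwise.
  Define the composite of two binary operations $x, y$ to be $i(x) \circ_j i(y)$.
  Any composite of three non-unary operations has at least four inputs and vanishes, so $\opQ$ is a non-symmetric operad.
  Applying $i$ in length $2$ gives a quasi-isomorphism $\opQ \to \opP$.
  Applying $q$ in length $3$ gives a quasi-isomorphism $\opQ \to H_*\opP$, which respects composition because $q$ sends each cycle to its class.
\end{proof}

Theorem~\ref{thm 22} and Proposition~\ref{prop three} together prove Theorem~\ref{thmA}.

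\section{Operations with one open input}
\label{sec one open}

From now on, operads are symmetric and coefficients lie in the field $\K$.
We describe the truncation of $\SCv_{n+1}$ to $\{l \leq 1\}$ in terms of $\Cu_{n+1}$.

\subsection{Definition of homotopy actions}

For $x \in \opP(i,1)$ and $y \in \opP(j,1)$, we write $x * y \coloneqq x \circ_{i+1} y$ for their composite at the open input.

\begin{definition}\label{def Ainf}
  An \emph{$A_\infty$-structure} in a one-colored dg-operad $\opQ$ is a sequence $m$ of elements $m_k \in \opQ(k)$ of degree $k-2$, for $k \geq 2$, such that
  \begin{equation}\label{eq dm}
    dm_k = \sum_{\substack{i+q+j = k \\ 2 \leq q < k}} (-1)^{i+qj} \, m_{i+1+j} \circ_{i+1} m_q.
  \end{equation}
  A \emph{homotopy action} in a relative dg-operad $\opP$ is an $A_\infty$-structure in $\opP(-,0)$ together with elements $a_k \in \opP(k,1)$ of degree $k-1$, for $k \geq 1$, such that
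  \begin{equation}\label{eq da}
    da_k = \sum_{\substack{i+q+j = k \\ q \geq 2}} (-1)^{i+q(j+1)} \, a_{i+1+j} \circ_{i+1} m_q + \sum_{\substack{i+j=k \\ i,j \geq 1}} (-1)^i \, a_i * a_j.
  \end{equation}
\end{definition}

These are Stasheff's relations for an algebra and a left module, with the signs of~\cite[Section~9.2]{LodVal}.
Equation~\eqref{eq da} is~\eqref{eq dm} for $m_{k+1}$, with the last input colored open.
Each right-hand side is a cycle as soon as the relations with fewer inputs hold.
By Lemma~\ref{lem lift} and induction, both kinds of structures thus lift along surjective quasi-isomorphisms.

\begin{definition}\label{def LM}
  Let $\opQ$ be a one-colored dg-operad.
  \begin{itemize}
    \item Given an $A_\infty$-structure $m$ in $\opQ$, let $L(\opQ,m)$ be the relative dg-operad obtained by placing $\opQ$ in the closed color and freely adjoining generators $a_k$, for $k \geq 1$, with differential~\eqref{eq da}.
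    \item Given an associative element $\mu \in \opQ(2)$ of degree zero, let $M(\opQ,\mu)$ be the relative dg-operad equal to $\opQ(k)$ in arities $(k,0)$ and $(k,1)$ for $k \geq 1$, to $\K \cdot \id$ in arity $(0,1)$, and to zero otherwise.
          Composition at a closed input is that of $\opQ$, and $x * y \coloneqq \mu(x,y)$.
  \end{itemize}
\end{definition}

\subsection{Reduction to the little cubes operad}

The next lemma is a form of the bar-cobar resolution.

\begin{lemma}\label{lem L}
  For $k \geq 1$, the map $a_1 \circ_1 - : \opQ(k) \to L(\opQ,m)(k,1)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  Let $W_r$ be the graded vector space with basis the words $a_{j_1} * \dots * a_{j_s}$ such that $j_1 + \dots + j_s = r$.
  By freeness,
  \[
    L(\opQ,m)(k,1) = \bigoplus_{r=1}^k \; \bigoplus_{(A_1, \dots, A_r)} W_r \otimes \opQ(A_1) \otimes \dots \otimes \opQ(A_r),
  \]
  where $(A_1,\dots,A_r)$ ranges over the ordered partitions of $\{1,\dots,k\}$ into nonempty subsets.
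  Filter this complex by $r$.
  The first sum in~\eqref{eq da} lowers $r$.
  The associated graded complex is therefore the same direct sum of tensor products, with the differential on $W_r$ given by the second sum in~\eqref{eq da}.
  The part $r=1$ is the image of our map, so it is enough to show that $W_r$ is acyclic for $r \geq 2$.

  The words that begin with $a_1$ span a subcomplex $W'_r$, and the other words span a complement $W''_r$.
  The component $W''_r \to W'_r$ of the differential sends $a_j * w$ to $-a_1 * a_{j-1} * w$.
  For $r \geq 2$ it is bijective, so $W_r$ is the cone of an isomorphism.
\end{proof}

\begin{corollary}\label{cor L}
  \begin{enumerate}[label=\textup{(\alph*)}, nosep]
    \item If $f : \opQ \to \opQ'$ is a quasi-isomorphism in arity $k$, then the induced map $L(\opQ,m) \to L(\opQ',f(m))$ is a quasi-isomorphism in arities $(k,0)$ and $(k,1)$.
    \item If $m_2 = \mu$ and $m_k = 0$ for $k \geq 3$, then sending $a_1$ to $\id \in \opQ(1)$ and the other $a_k$ to zero defines a quasi-isomorphism $L(\opQ,m) \to M(\opQ,\mu)$.
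  \end{enumerate}
\end{corollary}

\begin{proof}
  The assignment in (b) satisfies~\eqref{eq da}.
  Both statements now follow from Lemma~\ref{lem L}.
\end{proof}

The spaces of the one-dimensional operad $\SCv_1$ have contractible components.
The augmentation $C_*\SCv_1 \to H_0\SCv_1$ is thus a surjective quasi-isomorphism.
In its target, there is a homotopy action in which $m_2$ places the first interval above the second, $a_1 = [\lambda]$, and all other elements vanish.
We fix a lift of this action to $C_*\SCv_1$ with $a_1 = \lambda$.
Multiplying each interval by $[-1,1]^n$ defines an inclusion $\iota : \SCv_1 \to \SCv_{n+1}$, and hence a homotopy action in $C_*\SCv_{n+1}$.
We denote its underlying $A_\infty$-structure in $C_*\Cu_{n+1}$ by $m^{\mathrm{vert}}$.

\begin{proposition}\label{prop model}
  This homotopy action defines a quasi-isomorphism
  \[
    L(C_*\Cu_{n+1}, m^{\mathrm{vert}}) \xrightarrow{\;\sim\;} C_*(\SCv_{n+1})|_{\{l \leq 1\}}.
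  \]
\end{proposition}

\begin{proof}
  The map is the identity in arity $(k,0)$, and $\SCv_{n+1}(0,1)$ is contractible.
  In arity $(k,1)$ with $k \geq 1$, its composite with the quasi-isomorphism of Lemma~\ref{lem L} is induced by the homotopy equivalence $\lambda \circ_1 -$.
\end{proof}

\section{Non-formality in arity \texorpdfstring{$(4,1)$}{(4,1)} in dimension 2}
\label{sec 41}

In this section, $n = 1$ and $6$ is invertible in $\K$.

\subsection{Colored braids}

Let $\opB$ be the operad in groupoids of colored braids~\cite[Part~1, Sections~5.2--5.3]{Fre}.
The objects of $\opB(k)$ are the orderings of $\{1,\dots,k\}$, which we identify with the components of $\iota\Cu_1(k)$.
The morphisms are the homotopy classes of paths in $\Cu_2(k)$ between these contractible components, that is, braids with labeled strands.
Operadic composition is cabling.
We write $\mu$ and $\mu^{\op}$ for the orderings $12$ and $21$, and $xy$ for the morphism $x$ followed by $y$.
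Let $C_*\opB$ be the operad of normalized chains on the nerve $\mathrm{N}\opB$.

\begin{lemma}\label{lem braids}
  The operad $C_*(\SCv_2)|_{\{l \leq 1\}}$ is quasi-isomorphic to $M(C_*\opB, \mu)$.
\end{lemma}

\begin{proof}
  Let $\pi\Cu_2$ be the operad of fundamental groupoids, and let $\mathcal{G}$ be its full suboperad on the objects that lie in $\iota\Cu_1$.
  As the spaces $\Cu_2(k)$ are connected and aspherical, we have the usual weak equivalences of simplicial operads
  \[
    \Sing \Cu_2 \longrightarrow \mathrm{N}\pi\Cu_2 \longleftarrow \mathrm{N}\mathcal{G} \longrightarrow \mathrm{N}\opB.
  \]
  All four terms receive compatible maps from $\Sing\Cu_1$, so their operads of chains have compatible $A_\infty$-structures.
  The map to $\mathrm{N}\opB$ factors through the discrete operad $\pi_0\Cu_1$.
  The structure in $C_*\opB$ is therefore given by $m_2 = \mu$ and $m_k = 0$ for $k \geq 3$.
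  We conclude by Proposition~\ref{prop model} and Corollary~\ref{cor L}.
\end{proof}

\subsection{Definition of the basic cochains}

For a braid $x$, let $w_{ij}(x) = w_{ji}(x) \in \Z$ be the signed number of crossings between the strands labeled $i$ and $j$.
It is additive under concatenation, so it defines a $1$-cocycle on the nerve.
For a cabled braid $x \circ_s y$, it is computed in $y$ if both strands lie in the cable, and otherwise in $x$, after collapsing the cable to one strand.

Two additive functions $w, w'$ on a groupoid give a $2$-cocycle $w \wedge w' \coloneqq w \cup w' - w' \cup w$.
Its value on a pair of composable morphisms $(x,y)$ is $w(x)w'(y) - w'(x)w(y)$.

\begin{definition}\label{def cocycles}
  We consider the following $2$-cocycles, on $\opB(4)$ and $\opB(3)$ respectively:
  \[
    \Theta \coloneqq w_{13} \wedge w_{24},
    \qquad
    \Omega \coloneqq w_{12} \wedge w_{23} + w_{23} \wedge w_{13} + w_{13} \wedge w_{12}.
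  \]
\end{definition}

The cocycle $\Omega$ is exact by Arnold's relation~\cite{Arn}.
We need an equivariant primitive.
For a $0$-chain $z \in C_0\opB(2)$, let $\chi(z)$ be the coefficient of $\mu^{\op}$ in $z$.

\begin{lemma}\label{lem xi}
  There is a linear map $\xi : C_1\opB(3) \to \K$ with the following properties.
  \begin{enumerate}[label=\textup{(\alph*)}, nosep]
    \item We have $\xi(dz) = -\Omega(z)$ for all $z \in C_2\opB(3)$.
    \item Relabeling the strands by a permutation multiplies $\xi$ by the sign of that permutation.
    \item We have $\xi(\mu \circ_1 y) = \frac13 \chi(dy)$ and $\xi(\mu \circ_2 y) = -\frac13\chi(dy)$ for all $y \in C_1\opB(2)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Give $\Z^3$ the basis $e_{12}, e_{23}, e_{13}$, with $e_{ij} = e_{ji}$, and the alternating form defined by
  \[
    \langle e_{12},e_{23} \rangle = \langle e_{23},e_{13} \rangle = \langle e_{13},e_{12} \rangle = 1.
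  \]
  A permutation of the labels multiplies this form by its sign.
  Let $G$ be the group $\Z^3 \times \K$ with the product $(x,s)(y,t) = (x+y,\, s+t+\langle x,y\rangle)$.

  By Artin's presentation, the groupoid $\opB(3)$ is generated by the positive crossings $\sigma_1 : ijk \to jik$ and $\sigma_2 : ijk \to ikj$ at each object, subject to the relation $\sigma_1\sigma_2\sigma_1 = \sigma_2\sigma_1\sigma_2$ at each object.
  Send the generators with source $ijk$ to $G$ by
  \[
    \sigma_1 \longmapsto \bigl(e_{ij},\, \tfrac13\sgn(ijk)\bigr),
    \qquad
    \sigma_2 \longmapsto \bigl(e_{jk},\, -\tfrac13\sgn(ijk)\bigr).
  \]
  At the object $123$, the two sides of the relation pass through $213, 231, 321$ and through $132, 312, 321$ respectively.
  Their images are
  \begin{align*}
    (e_{12},\tfrac13)(e_{13},\tfrac13)(e_{23},\tfrac13) & = \bigl(e_{12}+e_{13}+e_{23},\; 1 + (-1+1-1)\bigr), \\
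    (e_{23},-\tfrac13)(e_{13},-\tfrac13)(e_{12},-\tfrac13) & = \bigl(e_{12}+e_{13}+e_{23},\; -1 + (1-1+1)\bigr),
  \end{align*}
  which are equal.
  Our assignment is equivariant when $\Sigma_3$ acts on $G$ by relabeling on $\Z^3$ and by the sign on $\K$.
  The relation thus holds at every object, and we obtain an equivariant functor $\opB(3) \to G$.

  The first component of this functor is $\sum_{i<j} w_{ij}e_{ij}$.
  Let $\xi$ be the second component.
  Then $\xi(xy) = \xi(x) + \xi(y) + \Omega(x,y)$, which is (a), and equivariance is (b).
  For (c), note that $w_{13}$ and $w_{23}$ vanish on the braids $\mu \circ_1 y$.
  Hence $\Omega$ vanishes on pairs of such braids, and $y \mapsto \xi(\mu \circ_1 y)$ is additive.
  Its values on the positive crossings $\mu \to \mu^{\op}$ and $\mu^{\op} \to \mu$, which generate $\opB(2)$, are $\frac13$ and $-\frac13$.
  These are also the values of $\frac13\chi(dy)$.
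  The same argument applies to $\mu \circ_2 y$, with $\sigma_2$ in place of $\sigma_1$.
\end{proof}

\subsection{Proof of the non-formality in arity \texorpdfstring{$(4,1)$}{(4,1)}}

For an operation $x$ with $k$ closed inputs, write $x(i_1,\dots,i_k)$ for $x$ with its inputs relabeled by $i_1,\dots,i_k$.
Consider the signed cyclic sums
\begin{align*}
  Z_2x & \coloneqq x(1,2) - x(2,1), \\
  Z_3x & \coloneqq x(1,2,3) + x(2,3,1) + x(3,1,2), \\
  Z_4x & \coloneqq x(1,2,3,4) - x(2,3,4,1) + x(3,4,1,2) - x(4,1,2,3).
\end{align*}
They commute with the differential and satisfy $Z_k^2 = kZ_k$.
Formality would make the $A_\infty$-structure homotopy commutative.
The following lemma records the part of this statement that we use.

\begin{lemma}\label{lem cyclic}
  Let $D = \{k \leq 4,\, l \leq 1\}$ and suppose that $\opM \coloneqq M(C_*\opB,\mu)|_D$ is formal.
  Then $\opM$ has a homotopy action such that
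  \[
    a_1 = \id, \qquad m_2 = \tfrac12(\mu + \mu^{\op}), \qquad Z_3m_3 = 0, \qquad Z_4m_4 = 0.
  \]
\end{lemma}

\begin{proof}
  Take a formality span $\opM \xleftarrow{\phi} \opQ \xrightarrow{\psi} H_*\opM$ with $\opQ = \opQ|_D$.
  In $H_*\opM$, the commutative product $[\mu]$ and the element $[\id]$ of arity $(1,1)$ define a homotopy action whose higher elements vanish.
  We lift it along $\psi$, beginning with $m_2, m_3, m_4$, in such a way that $Z_km_k = 0$.
  If a lift $m_k$ satisfies $Z_k\,dm_k = 0$, then we can replace it by $m_k - \frac1k Z_km_k$, which has the same boundary and the same image under $\psi$, and is killed by $Z_k$.
  So we only have to check that $Z_k\,dm_k = 0$ once the previous elements have been corrected.

  This is clear for $k=2$.
  Write $m_2$ as juxtaposition.
  For $k = 3$, shifting the labels of the second term cyclically gives
  \[
    Z_3\,dm_3 = Z_3\bigl( (12)3 - 1(23) \bigr) = Z_3\bigl( (12)3 - 3(12) \bigr) = 0.
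  \]
  For $k=4$, we have
  \[
    dm_4 = m_3(12,3,4) - m_3(1,23,4) + m_3(1,2,34) - m_3(1,2,3)\,4 - 1\,m_3(2,3,4).
  \]
  Shifting the labels of a term cyclically by one step changes the sign of its image under $Z_4$.
  Therefore
  \[
    Z_4\,dm_4 = Z_4\bigl( m_3(12,3,4) + m_3(4,12,3) + m_3(3,4,12) - m_3(1,2,3)\,4 + 4\,m_3(1,2,3) \bigr).
  \]
  The first three terms cancel because $Z_3m_3 = 0$, and the last two cancel because $Z_2m_2 = 0$.

  Now lift $a_1, \dots, a_4$ and apply $\phi$.
  The element $\phi(a_1) \in \opM(1,1) = \K$ represents $[\id]$, so it equals $\id$.
  The element $\phi(m_2) \in \K\mu \oplus \K\mu^{\op}$ is symmetric and represents $[\mu]$, so it equals $\frac12(\mu+\mu^{\op})$.
\end{proof}

\begin{theorem}\label{thm 41}
  If $6$ is invertible in $\K$ and a lower set $D$ contains $(4,1)$, then $\SCv_2|_D$ is not formal over $\K$.
\end{theorem}

\begin{proof}
  Suppose that it is formal.
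  Lemmas~\ref{lem braids} and~\ref{lem cyclic} provide chains $m_k, a_k \in C_*\opB(k)$ for $k \leq 4$.
  Since $a_1 = \id$, Equation~\eqref{eq da} reads
  \begin{align*}
    da_2 & = m_2 - \mu, \\
    da_3 & = -m_3 + a_2 \circ_1 m_2 - a_2 \circ_2 m_2 - \mu \circ_2 a_2 + \mu \circ_1 a_2, \\
    da_4 & = m_4 + (a_2 \circ_1 m_3 + a_2 \circ_2 m_3) + (a_3 \circ_1 m_2 - a_3 \circ_2 m_2 + a_3 \circ_3 m_2) \\
         & \qquad + (-\mu \circ_2 a_3 + \mu(a_2,a_2) - \mu \circ_1 a_3).
  \end{align*}
  We evaluate the cocycle $\Theta = w_{13} \wedge w_{24}$ on the four groups of terms in $da_4$.
  \begin{enumerate}
    \item A cyclic shift of the labels exchanges $w_{13}$ and $w_{24}$, so it changes the sign of $\Theta$.
          Hence $4\Theta(m_4) = \Theta(Z_4m_4) = 0$.
    \item On $\opB(2) \times \opB(3)$, let $w'$ be $w_{12}$ of the first factor and let $w''$ be $w_{13}$ of the second factor.
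          The pullback of $\Theta$ is $w'' \wedge w'$ along $\circ_1$ and $w' \wedge w''$ along $\circ_2$.
          These opposite cochains are evaluated on the same chain $a_2 \times m_3$, so the second group contributes zero.
    \item The pullbacks of $\Theta$ along $\circ_1, \circ_2, \circ_3 : \opB(3) \times \opB(2) \to \opB(4)$ only involve the first factor.
          They are $w_{12} \wedge w_{13}$, $w_{12} \wedge w_{23}$, and $w_{13} \wedge w_{23}$, and their alternating sum is $-\Omega$.
          The coefficients of $m_2$ add up to $1$, so the third group contributes $-\Omega(a_3)$.
    \item On all the braids that occur in a given term of the last group, $w_{13}$ vanishes (first two terms) or $w_{24}$ vanishes (third term).
          This group contributes zero.
  \end{enumerate}
  By Lemma~\ref{lem xi}(a), we obtain
  \begin{equation}\label{eq zero}
    0 = \Theta(da_4) = -\Omega(a_3) = \xi(da_3).
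  \end{equation}

  Let us now compute $\xi(da_3)$ directly.
  By Lemma~\ref{lem xi}(b), we have $3\xi(m_3) = \xi(Z_3m_3) = 0$.
  Since $m_2$ is symmetric, each of $a_2 \circ_1 m_2$ and $a_2 \circ_2 m_2$ is fixed by a transposition of the labels, so $\xi$ vanishes on both.
  Finally, $\chi(da_2) = \chi(m_2 - \mu) = \frac12$.
  Lemma~\ref{lem xi}(c) then gives
  \[
    \xi(da_3) = -\xi(\mu \circ_2 a_2) + \xi(\mu \circ_1 a_2) = \tfrac16 + \tfrac16 = \tfrac13,
  \]
  which contradicts~\eqref{eq zero}.
\end{proof}

\begin{remark}
  A full turn of two strands has two crossings, and $\wedge$ is twice the antisymmetrized cup product.
  With the usual normalizations, the value $1/3$ thus becomes $1/24$.
  Up to sign, this is the coefficient that the hexagon relation forces in a Drinfeld associator~\cite{Dri}.
\end{remark}

\section{Formality in the remaining arities}
\label{sec formal}

Fix $n \geq 1$ and a field $\K$ of characteristic $p$.
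Let $D_{\max}$ be the largest lower set that satisfies conditions (i)--(iv) of Theorem~\ref{thmB}.
By (i), it is the union of the lower sets
\[
  D' \coloneqq \{ (k,l) \in D_{\max} \mid l \leq 1 \}
  \qquad \text{and} \qquad
  D'' \coloneqq \{ (k,l) \in D_{\max} \mid k \leq 1 \},
\]
whose intersection is $\{0,1\}^2$.
We prove formality on each of them and then glue.

\subsection{Formality with at most one open input}

Let $\mu \in H_0\Cu_{n+1}(2)$ be the class of a point.
For a fixed degree $q$, the spaces $H_q\Cu_{n+1}(k)$ form the Hochschild complex of the multiplicative operad $H_*\Cu_{n+1}$.
Its differential is given, for $x$ of arity $k$, by
\begin{equation}\label{eq delta}
  \delta x \coloneqq \mu \circ_2 x + \sum_{i=1}^k (-1)^i \, x \circ_i \mu + (-1)^{k+1} \mu \circ_1 x.
\end{equation}
We need the following vanishing line, which is familiar from the study of long knots (see e.g.~\cite{Sin}).

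\begin{lemma}\label{lem vanishing}
  Let $k \geq 3$, and assume that $n \geq 2$ or $k = 3$.
  If $x \in H_{k-2}\Cu_{n+1}(k)$ satisfies $\delta x = 0$, then $x = \delta y$ for some $y \in H_{k-2}\Cu_{n+1}(k-1)$.
\end{lemma}

\begin{proof}
  Put $q = k-2$.
  If we include the empty configuration in arity zero, the Hochschild complex comes from a cosimplicial vector space whose codegeneracies forget one cube.
  Its cohomology is computed by the normalized subcomplex, which consists of the classes killed by all these forgetful maps.
  The group $H^q\Cu_{n+1}(k)$ is spanned by products of $q/n$ classes $\omega_{ij}$, and it is zero if $n$ does not divide $q$.
  Such a product involves at most $2(k-2)/n$ indices, and our hypothesis makes this number smaller than $k$.
  Each product is thus pulled back along a forgetful map, and pairs trivially with a normalized class.
  So the normalized complex vanishes in arity $k$.
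\end{proof}

The next proof follows Kadeishvili's obstruction theory for $A_\infty$-structures~\cite{Kad}.
For $n \geq 2$, it is closely related to the formality of $\Cu_1 \to \Cu_{n+1}$, for which see~\cite{LamVol,TW} and~\cite[Theorem~B]{BH}.

\begin{proposition}\label{prop open}
  The truncation $\SCv_{n+1}|_{D'}$ is formal over $\K$.
\end{proposition}

\begin{proof}
  Let $N$ be as in Theorem~\ref{thm cubes} and put $\opH \coloneqq (H_*\Cu_{n+1})_{\leq N}$.
  That theorem and Lemma~\ref{lem span} give maps
  \[
    C_*\Cu_{n+1} \longrightarrow (C_*\Cu_{n+1})_{\leq N} \xleftarrow{\;\phi\;} \opQ \xrightarrow{\;\psi\;} \opH,
  \]
  where the last two form a formality span.
  By condition (iii), the first map is a quasi-isomorphism in every arity $k$ such that $(k,0) \in D'$.
  We push $m^{\mathrm{vert}}$ along the first map, lift it along $\phi$, and apply $\psi$.
  The result is an $A_\infty$-structure $m$ in $\opH$, defined in all arities, with $m_2 = \mu$.
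  By Proposition~\ref{prop model} and Corollary~\ref{cor L}(a), the operad $C_*(\SCv_{n+1})|_{D'}$ is quasi-isomorphic to $L(\opH,m)|_{D'}$.

  Consider the morphisms of graded operads $f : L(\opH,m) \to M(\opH,\mu)$ that are the identity on $\opH$ and send $a_1$ to $\id$.
  Such a morphism is an arbitrary choice of elements $f(a_k) \in \opH(k)$ of degree $k-1$, for $k \geq 2$.
  Put
  \[
    o_k \coloneqq f(da_k) \in \opH(k)_{k-2}.
  \]
  The differentials of $\opH$ and $M(\opH,\mu)$ vanish.
  So if $o_k = 0$ whenever $(k,1) \in D'$, then the truncation of $f$ to $D'$ is a morphism of dg-operads.
  By Lemma~\ref{lem L}, it is then a quasi-isomorphism to an operad with zero differential, and we are done.

  We start with $f(a_k) = 0$ for all $k \geq 2$.
  Then $o_1 = 0$ and $o_2 = m_2 - \mu = 0$.
  Let $k \geq 3$ with $(k,1) \in D'$, and suppose that $o_j = 0$ for all $j < k$.
  Expand $d(da_{k+1}) = 0$ using~\eqref{eq da} and apply $f$.
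  Only the terms in which $d$ falls on $a_k$ survive, so
  \[
    0 = \sum_{i=0}^{k-1} (-1)^i \, o_k \circ_{i+1} \mu - \mu \circ_2 o_k + (-1)^k \mu \circ_1 o_k = -\delta o_k.
  \]
  The degree $k-2$ part of $\opH$ is either zero or the whole of $H_{k-2}\Cu_{n+1}$.
  Moreover, condition (ii) ensures that $n \geq 2$ or $k = 3$.
  By Lemma~\ref{lem vanishing}, we have $o_k = \delta y$ for some $y \in \opH(k-1)_{k-2}$.

  Now add $y$ to $f(a_{k-1})$.
  This does not affect $o_j$ for $j<k$, as $da_j$ only involves $a_1, \dots, a_{j-1}$.
  By~\eqref{eq da}, it changes $o_k$ by
  \[
    \sum_{i=0}^{k-2} (-1)^i \, y \circ_{i+1} \mu - \mu \circ_2 y + (-1)^{k-1} \mu \circ_1 y = -\delta y,
  \]
  so the new $o_k$ vanishes.
  Each $f(a_j)$ is modified at most once, so the induction defines the required $f$ even if $D'$ is infinite.
\end{proof}

\begin{remark}
  The equation $\delta o_k = 0$ lives in arity $k+1$, which can be equal to $p$.
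  This is why we truncate $C_*\Cu_{n+1}$ by degree rather than by arity.
\end{remark}

\subsection{Formality with at most one closed input}

\begin{proposition}\label{prop closed}
  The truncation $\SCv_{n+1}|_{D''}$ is formal over $\K$.
\end{proposition}

\begin{proof}
  For a one-colored dg-operad $\opQ$, define a relative dg-operad $F(\opQ)$ by $F(\opQ)(k,0) = \K$ for $k \geq 1$ and $F(\opQ)(k,l) = \opQ(l)$ for $l \geq 1$.
  Permutations of closed inputs act trivially, composition at a closed input is scalar multiplication, and composition at an open input is that of $\opQ$.
  Forgetting the closed boxes and taking the bottom faces of the open ones gives a morphism $C_*\SCv_{n+1} \to F(C_*\Cu_n)$.
  By~\eqref{eq conf}, it is a quasi-isomorphism in the arities with $k \leq 1$.

  The operad $F(\opQ)|_{D''}$ is a functor of the truncation of $\opQ$ to the arities $l$ such that $(0,l) \in D''$.
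  This functor preserves quasi-isomorphisms and the vanishing of the differential.
  It remains to see that this truncation of $C_*\Cu_n$ is formal.
  For $n = 1$, the augmentation $C_*\Cu_1 \to H_0\Cu_1$ is a quasi-isomorphism.
  For $n \geq 2$, we use condition (iv) and Theorem~\ref{thm cubes}, applied to $\Cu_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

\begin{proof}[Proof that the conditions are sufficient]
  It is enough to treat $D = D_{\max}$.
  Put $\opP = C_*\SCv_{n+1}$ and $\opT = (H_*\opP)|_{D' \cap D''}$.
  The spaces of arity $(1,0)$, $(0,1)$, and $(1,1)$ are contractible.
  So $\opT$ is concentrated in degree zero, and the augmentation $\opP|_{D' \cap D''} \to \opT$ is a surjective quasi-isomorphism.
  Propositions~\ref{prop open} and~\ref{prop closed} give formality spans
  \[
    \opP|_{D'} \longleftarrow \opQ' \longrightarrow (H_*\opP)|_{D'},
    \qquad
    \opP|_{D''} \longleftarrow \opQ'' \longrightarrow (H_*\opP)|_{D''},
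  \]
  where we may assume that $\opQ'$ and $\opQ''$ vanish outside $D'$ and $D''$.
  Every element of degree zero is a cycle, so the two maps $\opQ' \to \opT$ induced by the first span agree.
  The same holds for $\opQ''$.
  We can therefore form the zigzag
  \[
    \opP|_{D} \longrightarrow \opP|_{D'} \times_{\opT} \opP|_{D''} \longleftarrow \opQ' \times_{\opT} \opQ'' \longrightarrow (H_*\opP)|_{D'} \times_{\opT} (H_*\opP)|_{D''} = (H_*\opP)|_D.
  \]
  In an arity outside $D' \cap D''$, the first map is an isomorphism and the other two form one of the given spans.
  In an arity in $D' \cap D''$, each fiber product is taken along surjective quasi-isomorphisms, so every term maps quasi-isomorphically to $\opT$.
  Hence all three maps are quasi-isomorphisms.
\end{proof}

\begin{proof}[Proof that the conditions are necessary]
  Suppose that $\SCv_{n+1}|_D$ is formal.
  Condition (i) holds by Theorem~\ref{thm 22}.

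  For (iii) and (iv), we recall the argument of~\cite[Remark~6.9]{CH}.
  If one of them fails, then~\eqref{eq conf} gives a space $X = \Conf_p(\R^{j})$, with $j \geq 2$, such that $C_*X$ and $H_*X$ are quasi-isomorphic as complexes of $\K[\Z/p]$-modules.
  The group $\Z/p$ acts freely on the manifold $X$, so its hyperhomology with coefficients in $C_*X$ is the homology of the quotient manifold, which vanishes in large degrees.
  Since $X$ is connected, its hyperhomology with coefficients in $H_*X$ has $H_*(\Z/p;\K)$ as a direct summand, and this is nonzero in every degree.
  We get a contradiction.

  Finally, let $n=1$.
  If $p \notin \{2,3\}$, then (ii) holds by Theorem~\ref{thm 41}.
  If $p \in \{2,3\}$, then a lower set that contains $(4,1)$ also contains $(p,0)$, so (ii) follows from (iii).
\end{proof}

\addsec{Table of notation}

\begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{lll}
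    \toprule
    Notation & Description & Definition \\
    \midrule
    $\lambda$, $\rho$ & points of $\SCv_{n+1}(\cc\oo)$ and $\SCv_{n+1}(\oo\cc)$ & \ref{def action} \\
    $\beta$ & $(n-1)$-cycle in $\SCv_{n+1}(\oo\oo)$ & \ref{def basic} \\
    $u$, $v$ & $n$-chains in $\SCv_{n+1}(\cc\oo\oo)$ and $\SCv_{n+1}(\oo\oo\cc)$ & \ref{def basic} \\
    $h$ & path in $\SCv_{n+1}(\cc\oo\cc)$ & \ref{def basic} \\
    $\eta$ & $n$-cycle in $\SCv_{n+1}(\cc\oo\oo\cc)$ & \eqref{eq eta} \\
    $m_k$, $a_k$ & components of a homotopy action & \ref{def Ainf} \\
    $L(\opQ,m)$, $M(\opQ,\mu)$ & operads with at most one open input & \ref{def LM} \\
    $\Theta$, $\Omega$ & $2$-cocycles on $\opB(4)$ and $\opB(3)$ & \ref{def cocycles} \\
    $\xi$ & $1$-cochain on $\opB(3)$ & \ref{lem xi} \\
    $\delta$ & Hochschild differential & \eqref{eq delta} \\
    \bottomrule
  \end{tabular}
\end{center}

\end{document}
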